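\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Lo}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\DL}{\mathcal{DL}}
\newcommand{\DDL}{\mathcal D^2\mathcal L}
\newcommand{\HN}{\mathbb H_N}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Nu}{\mathcal N_{u_0}}
\newcommand{\data}{\mathbf Y_N}
\newcommand{\LAN}{\mathrm{LAN}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}
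\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Bernstein--von Mises theorems for probabilistic PDE solvers\\ without smoothness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the posterior for the solution $u_0$ of a nonlinear PDE of order $m$ in dimension $d$, given noisy values of the right-hand side at $N$ random points. Gaudlitz and Wang proved a Bernstein--von Mises theorem in $H^\gamma$, $\gamma<m-d/2$, for $u_0\in H^{m+\beta}$ with $\beta>2d$ and a Gaussian series prior truncated according to $\beta$. For a class of semilinear operators containing their four examples, we prove the theorem, centred at the posterior mean, with no smoothness beyond $u_0\in H^m$. It holds for general Gaussian priors, truncated or not, and in every separable Banach space that carries the limit. In particular it holds in the uniform norm as soon as $m>d/2$. Under the abstract hypotheses of Gaudlitz and Wang we obtain the same conclusion for all $\beta>d/2$. We also bound the error of the Laplace approximation in total variation, and we show that credible sets are calibrated for $\beta>d/2$ when the nonlinearity has order at most $m-d/2$. Counterexamples show that the condition for centring at the mode cannot be dropped and that the threshold $d/2$ cannot be lowered.
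\end{abstract}

\section{Introduction}

Probabilistic numerical methods treat the solution of a differential equation as an unknown parameter and report a posterior distribution for it \cite{Dia,COSG}. In the Gaussian-process method of \cite{CHOS}, a prior on the solution is conditioned on the equation at finitely many collocation points. If the equation is nonlinear, the posterior is not Gaussian. One then wants to know whether it is approximately Gaussian, whether its mode is a good centre, and whether its credible sets are confidence sets.

These are questions about the Bernstein--von Mises (BvM) phenomenon. In infinite dimensions, BvM theorems usually hold only in weak topologies \cite{Fre,CN}, although parabolic smoothing can give strong ones \cite{Nic}. Gaudlitz and Wang \cite{GW} observed that noisy collocation also admits strong topologies, because the inverse of a differential operator gains regularity. To our knowledge, theirs are the strongest BvM results available for this model. Their proof expands the likelihood and then changes measure, as in \cite{CR,Nic}. The remainder of the expansion has to tend to zero uniformly over the contraction set, which leads to a strong smoothness condition on the solution. Rosa \cite{Ros} recently replaced the change of measure by Stein's method, for real-valued functionals in white-noise and histogram models.

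Our aim is to show that the Gaussian shape of the posterior does not depend on smoothness. Smoothness is needed only to relate the centre of the posterior to the truth.

\subsection{Main contributions}

Let $\Lo\colon\V\to L^2(\X)$ be an operator of order $m$ on a $d$-dimensional domain $\X$, where the closed subspace $\V\subset H^m(\X)$ encodes the boundary conditions. We observe
\begin{equation}\label{eq:model}
Y_i=\Lo[u_0](X_i)+\sigma\eps_i,\qquad i=1,\dots,N.
\end{equation}
Let $\bar u_N$ be the posterior mean, let $\bar\Pi_N$ be the posterior law of $\sqrt N(u-\bar u_N)$, and let $\Nu$ be the centred Gaussian law whose covariance is the inverse Fisher information. The main theorem of \cite{GW} (Theorem 3.7 there) states that
\begin{equation}\label{eq:bvm}
\W_{q,\B}(\bar\Pi_N,\Nu)\to0\quad\text{in probability}
\end{equation}
for the Wasserstein distance of order $q=1$ over $\B=H^\gamma$, $0<\gamma<m-d/2$. It assumes $u_0\in H^{m+\beta}$ with $\beta>2d$, and a series prior of regularity $d/2<\beta_0<\beta+d/4$ cut off at $2^J\sim N^{1/(2\beta+d)}$. It reaches the uniform norm when $m>d$. We prove the following.

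\begin{enumerate}
\item For semilinear differential operators, \eqref{eq:bvm} holds for every $u_0\in\V$ (Theorem \ref{thm:bvm}). The prior need not be a series prior, and any cut-off $J\to\infty$ is allowed, as is $J=\infty$. The conclusion holds for every $q<\infty$ and every separable Banach space $\B$ that carries $\Nu$. This includes the H\"older norms of order $\gamma<m-d/2$, and the uniform norm whenever $m>d/2$.
\item Under the abstract operator assumptions of \cite{GW}, which allow nonlocal operators, the same conclusion holds for their prior whenever $\beta>d/2$ and $d/2<\beta_0<\beta+d/2$ (Theorem \ref{thm:abstract}). This is the whole range of their contraction theorem, and it contains their main theorem as a special case.
\item In the semilinear case, the Laplace approximation is accurate in total variation, with an explicit error $\omega_N$ (Theorem \ref{thm:laplace}). If the nonlinearity has order less than $m-d/2$, then $\omega_N=\sqrt{D/N}$, where $D$ is the effective dimension of the prior. The condition $\omega_N\to0$ cannot be dropped (Proposition \ref{prop:mapsharp}).
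\item If the nonlinearity has order at most $m-d/2$ and the prior undersmooths, credible balls in all these norms have the nominal asymptotic coverage for every $\beta>d/2$ (Corollary \ref{cor:coverage}). No bias condition such as that of \cite[Remark 3.9]{GW} is assumed. The threshold $d/2$ cannot be lowered (Proposition \ref{prop:lower}).
\end{enumerate}
Like \cite{GW}, we treat globally Lipschitz operators. For nonlocal operators we prove only the second statement, and we do not decide coverage at $\beta=d/2$.

The main tool is a dimension-free transport inequality (Proposition \ref{prop:transport}). Suppose the Hessian of a negative log-density is within $\delta$ of the identity on a convex set of large mass. Then the centred measure is Gaussian up to a relative error of order $\delta$, in all norms at once. We derive this from Caffarelli's contraction theorem \cite{Caf}, the Maurey--Pisier inequality \cite{Pis} and Wells' extension theorem \cite{Wel}. The idea of comparing a posterior with a globally log-concave surrogate is taken from \cite{NW,BN}. Only the Hessian has to be controlled, so the remainder in the likelihood expansion may diverge.

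For the Laplace approximation we use the logarithmic Sobolev inequality, as in \cite{KGB}. General bounds require $D^2\ll N$ \cite{KGB,Kat}. Katsevich and Spokoiny \cite{KS} showed, in finite dimensions, that an anisotropic third derivative allows better bounds. We exploit an anisotropy of this kind, which comes from the lower order of the nonlinearity.

\subsection{Outline}

Section \ref{sec:model} describes the model and the priors. Section \ref{sec:main} states the results, and Section \ref{sec:examples} applies them to four equations. All proofs are in the appendices.

\section{Statistical model, prior and posterior}\label{sec:model}

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $N$, and $a\sim b$ if also $b\lesssim a$. The constants $c,C>0$ may change from line to line. Put $P_Nf=N^{-1}\sum_if(X_i)$, $\langle f,g\rangle_N=P_N(fg)$, $\|f\|_{N,r}=(P_N|f|^r)^{1/r}$ and $\|f\|_N=\|f\|_{N,2}$. In these expressions the vectors $Y$ and $\eps$ are treated as functions on the design points. We set
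\[
|w|_j(x)=\Big(\sum_{|a|\le j}|\partial^aw(x)|^2\Big)^{1/2}.
\]
The Wasserstein distance of order $q$ for the norm of $\B$ is $\W_{q,\B}$. The centred Gaussian measure with reproducing kernel Hilbert space (RKHS) $H$ is the law of $\sum_j\xi_jh_j$, where $(h_j)$ is an orthonormal basis of $H$ and the $\xi_j$ are independent $N(0,1)$ variables.

\subsection{Statistical setting}

Let $\X$ be a smooth bounded domain in $\R^d$ or the torus $\mathbb T^d$. Let $m\in\mathbb N$, let $\V\ne\{0\}$ be a closed subspace of $H^m=H^m(\X)$, and let $u_0\in\V$. In \eqref{eq:model}, the $X_i$ have a density $p$ that is bounded above and away from zero, the $\eps_i$ are $N(0,1)$, and all these variables are independent. We write $\data$ for the data and $\PP$ for their law. We fix Borel versions of the derivatives of $u_0$; the choice does not affect $\PP$.

\begin{ass}[Semilinear operator]\label{ass:op}
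For an integer $0\le k\le m-d/4$,
\[
\Lo[u](x)=\sum_{|a|\le m}c_a(x)\partial^au(x)+G\big(x,(\partial^au(x))_{|a|\le k}\big).
\]
Here the $c_a$ are bounded and measurable, $G$ is measurable, $G(\cdot,0)\in L^2$, and $G(x,\cdot)$ is $C^3$ with derivatives of orders one to three bounded uniformly in $x$. Moreover,
\begin{equation}\label{eq:stab}
\|u-u_0\|_{H^m}\lesssim\|\Lo[u]-\Lo[u_0]\|_{L^2},\qquad u\in\V.
\end{equation}
\end{ass}

We call $k$ the order of the nonlinearity. The bound on $k$ gives $H^m\subset W^{k,4}$. Hence the linearisation error of $\Lo$ is quadratic from $H^m$ to $L^2$, as is also required in \cite{GW}. Put $\A=\DL_{u_0}$ and
\[
\langle g,h\rangle_\LAN=\sigma^{-2}\langle\A g,\A h\rangle_{L^2_p}=\sigma^{-2}\int_\X\A g\,\A h\,p\dd x .
\]
Taking $u=u_0+th$ in \eqref{eq:stab} and letting $t\to0$ shows that $\|h\|_\LAN\sim\|h\|_{H^m}$ on $\V$.

The limit $\Nu$ is the centred Gaussian measure with RKHS $(\V,\|\cdot\|_\LAN)$. We call a separable Banach space $\B$ \emph{admissible} if $\V$ embeds continuously in $\B$ and the series defining $\Nu$ converges in $\B$ almost surely. For $0\le\gamma<m-d/2$, the closures of $\V$ in $C^\gamma(\overline\X)$ and in $H^\gamma$ are admissible by Lemma \ref{lem:holder}. If $m\le d/2$ and $C_c^\infty(\X)\subset\V$, then $\V$ does not embed in $L^\infty$, so there is no limit in the uniform norm.

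\subsection{Gaussian priors and the posterior distribution}\label{sec:priors}

\begin{ass}[Prior]\label{ass:prior}
The prior $\pi_N$ is a centred Gaussian measure on $\V$ with RKHS $\HN$.
\begin{enumerate}
\item[(i)] There are $s>d/2$, $c,C>0$ and $1\le\Lambda_N\lesssim N^{1/d-c}$ such that, for $h\in\HN$,
\[
\|h\|_{H^m}\lesssim N^C\|h\|_{\HN},\qquad
\|h\|_{H^{m+s}}\lesssim\Lambda_N^s\big(\|h\|_{H^m}+N^{-1/2}\|h\|_{\HN}\big).
\]
\item[(ii)] For every $v\in\V$, $\inf_{h\in\HN}\big(\|v-h\|_{H^m}+N^{-1/2}\|h\|_{\HN}\big)\to0$.
\end{enumerate}
\end{ass}

We call $\Lambda_N^d$ the effective dimension. By (i) and Lemma \ref{lem:holder}, prior draws lie in $C^m(\overline\X)$. There are two main examples.

\emph{Fixed priors.} Let $\pi_N=\pi$ have an RKHS that is dense in $\V$ and embeds continuously in $H^{m+\beta_0}$, for some $\beta_0>d/2$. Then Assumption \ref{ass:prior} holds with $s=\beta_0$ and $\Lambda_N=N^{1/(2\beta_0)}$. For Mat\'ern priors, $\beta_0>d/2$ is exactly the condition for the draws to lie in $H^m$.

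\emph{Series priors.} Following \cite[Assumption 2.1]{GW}, let $(\psi_\mu)\subset\V$ be $L^2$-orthonormal. Suppose the spaces $V_J=\operatorname{span}\{\psi_\mu:|\mu|\le J\}$ have dimension $\sim2^{Jd}$ and dense union in $\V$, and let $\mathcal P_J$ be the $L^2$-projection onto $V_J$. Suppose that for some $S>m+d/2$ and all $0\le s<t<S$, the $\mathcal P_J$ are uniformly bounded on $\V\cap H^s$ and
\begin{gather*}
\|u-\mathcal P_Ju\|_{H^s}\lesssim2^{-J(t-s)}\|u\|_{H^t},\qquad
\|h\|_{H^t}\lesssim2^{J(t-s)}\|h\|_{H^s},\\
\|u\|_{H^s}^2\lesssim\sum_\mu2^{2s|\mu|}\langle u,\psi_\mu\rangle_{L^2}^2\lesssim\|u\|_{H^t}^2
\end{gather*}
for $u\in\V\cap H^t$ and $h\in V_J$. Whenever a smoothness index $\beta$ of $u_0$ is specified, we take $S>m+\beta+d/2$. The series prior is the law of
\begin{equation}\label{eq:series}
\sum_{|\mu|\le J}2^{-(m+\beta_0)|\mu|}\xi_\mu\psi_\mu,\qquad J=J_N\to\infty .
\end{equation}
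If $d/2<\beta_0<S-m$, it satisfies Assumption \ref{ass:prior} for every such cut-off, including $J=\infty$, with $\Lambda_N=\min(2^J,N^{1/(2\beta_0)})$. If $2^{Jd}\lesssim N^{1-c}$, it does so for every $\beta_0\in\R$, with $\Lambda_N=2^J$.

The log-likelihood is $\ell_N(u)=-N\|Y-\Lo[u]\|_N^2/(2\sigma^2)$. The posterior is $\Pi_N(\mathrm du|\data)\propto e^{\ell_N(u)}\pi_N(\mathrm du)$, and its mean is $\bar u_N$. The maximum a posteriori estimator (MAP) $\hat u_N$ is a measurable minimiser over $\HN$ of
\[
Q(u)=\frac1{2\sigma^2}\|Y-\Lo[u]\|_N^2+\frac1{2N}\|u\|_{\HN}^2 .
\]

\section{Main results}\label{sec:main}

\subsection{Posterior contraction rates}\label{sec:contraction}

Let $u_N^*$ attain the minimum
\[
r_N^2=\min_{h\in\HN}\big(\|h-u_0\|_\LAN^2+N^{-1}\|h\|_{\HN}^2\big).
\]
Define
\[
\kappa_m=\Lambda_N^{d/2},\qquad
\kappa_k=\begin{cases}1,&k<m-d/2,\\ \sqrt{\log(e\Lambda_N)},&k=m-d/2,\\ \Lambda_N^{k-m+d/2},&k>m-d/2,\end{cases}
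\]
and
\[
\alpha_N=\frac{\kappa_m\log^3N}{\sqrt N},\qquad\delta_N=r_N+\alpha_N,\qquad\omega_N=\frac{\kappa_m\kappa_k}{\sqrt N}.
\]
Assumption \ref{ass:prior} implies $\delta_N\to0$ for every $u_0\in\V$. We localise the posterior in the empirical seminorm
\[
\rho(w)=\big\||w|_m\big\|_{N}+\big\||w|_k\big\|_{N,4}.
\]

\begin{thm}[Contraction]\label{thm:contraction}
Let Assumptions \ref{ass:op} and \ref{ass:prior} hold. For every $\theta>0$ there is $L$ such that, for large $N$ and with probability at least $1-\theta$,
\[
\Pi_N\big(\rho(u-u_0)>L\delta_N\,\big|\,\data\big)\le2e^{-N\delta_N^2}
\qquad\text{and}\qquad\rho(\hat u_N-u_0)\le L\delta_N .
\]
\end{thm}
\begin{proof}See Appendix \ref{app:contraction}.\end{proof}

\subsection{Nonparametric BvM theorems}\label{sec:bvm}

Recall that $\bar\Pi_N$ is the posterior law of $\sqrt N(u-\bar u_N)$. Let $\Gamma_N$ be the centred Gaussian measure whose RKHS is $\HN$ with the norm
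\[
\tn h^2=\|h\|_\LAN^2+N^{-1}\|h\|_{\HN}^2 .
\]

\begin{thm}[BvM theorem without smoothness]\label{thm:bvm}
Let $u_0\in\V$ and let Assumptions \ref{ass:op} and \ref{ass:prior} hold. For every admissible space $\B$ and every $1\le q<\infty$,
\[
\W_{q,\B}(\bar\Pi_N,\Nu)\xrightarrow{\ \PP\ }0 .
\]
More precisely, $\W_{q,\B}(\bar\Pi_N,\Gamma_N)=O_\PP(\delta_N)$ and $\W_{q,\B}(\Gamma_N,\Nu)\to0$.
\end{thm}
\begin{proof}See Appendix \ref{app:mean}.\end{proof}

The next assumption restates the operator hypotheses of \cite[Section 2.2, Assumptions 3.1 and 3.5]{GW}. They require neither locality nor a second derivative.

\begin{ass}[Abstract operator]\label{ass:abstract}
For some $d/2<s_0<\beta$, the map $\Lo\colon\V\cap H^{m+s_0}\to H^{s_0}$ is continuous and locally bounded. We have $\|\Lo[u]-\Lo[v]\|_{L^2}\sim\|u-v\|_{H^m}$ on $\V$, and $\|\Lo[u]-\Lo[v]\|_{L^\infty}\lesssim\|u-v\|_{W^{m,\infty}}$ on $\V\cap W^{m,\infty}$. The map $\Lo\colon\V\to L^2$ is Fr\'echet differentiable on an open neighbourhood $\mathcal U$ of $u_0$, and $\|\DL_{u_0}h\|_{L^2}\sim\|h\|_{H^m}$. For both pairs $(\mathbb X,\mathbb Y)=(H^m,L^2)$ and $(W^{m,\infty},L^\infty)$,
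\[
\|\Lo[u]-\Lo[v]-\DL_v(u-v)\|_{\mathbb Y}\lesssim\|u-v\|_{\mathbb X}^2,\qquad
\|(\DL_u-\DL_{u_0})h\|_{\mathbb Y}\lesssim\|u-u_0\|_{\mathbb X}\|h\|_{\mathbb X}
\]
for $u,v\in\mathcal U\cap\mathbb X$ and $h\in\V\cap\mathbb X$.
\end{ass}

\begin{thm}[BvM theorem for abstract operators]\label{thm:abstract}
Let $u_0\in\V\cap H^{m+\beta}$ with $\beta>d/2$, and let Assumption \ref{ass:abstract} hold. Take the prior \eqref{eq:series} with $d/2<\beta_0<\beta+d/2$ and $2^J\sim N^{1/(2\beta+d)}$. Then $\W_{q,\B}(\bar\Pi_N,\Nu)\to0$ in probability, for every admissible $\B$ and every $1\le q<\infty$.
\end{thm}
\begin{proof}See Appendix \ref{app:mean}.\end{proof}

We return to semilinear operators. The Laplace approximation $\Pi_N^{\rm Lap}$ is the Gaussian measure with mean $\hat u_N$ whose RKHS is $\HN$ with squared norm $N\DD^2Q(\hat u_N)[h,h]$. It is defined when this form is coercive.

\begin{thm}[MAP and Laplace approximation]\label{thm:laplace}
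Let $u_0\in\V$ and let Assumptions \ref{ass:op} and \ref{ass:prior} hold. With probability tending to one, the MAP is unique and $\Pi_N^{\rm Lap}$ is defined. Moreover,
\[
\sqrt N\|\bar u_N-\hat u_N\|_{H^m}=O_\PP(\omega_N).
\]
Suppose that $\omega_N\to0$, which is automatic if $k\le m-d/2$. Then \eqref{eq:bvm} also holds with centre $\hat u_N$, for all admissible $\B$ and all $q<\infty$, and
\[
\TV\big(\Pi_N(\cdot|\data),\Pi_N^{\rm Lap}\big)+\sqrt N\,\W_{2,H^m}\big(\Pi_N(\cdot|\data),\Pi_N^{\rm Lap}\big)=O_\PP(\omega_N).
\]
\end{thm}
\begin{proof}See Appendix \ref{app:map}.\end{proof}

The Wasserstein bound holds in $H^m$ itself, whereas \cite[Theorem 3.16]{GW} is stated in $H^\gamma$ with $\gamma<m-d/2$. The remaining results concern the location of the centre, and here smoothness enters.

\begin{thm}[Asymptotic normality]\label{thm:clt}
Let Assumptions \ref{ass:op} and \ref{ass:prior} hold, and suppose that
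\begin{equation}\label{eq:cltcond}
\omega_N+\kappa_mr_N+\sqrt Nr_N^2\to0 .
\end{equation}
Then $\sqrt N(\bar u_N-u_N^*)$ and $\sqrt N(\hat u_N-u_N^*)$ converge in distribution to $\Nu$ in every admissible space.
\end{thm}
\begin{proof}See Appendix \ref{app:clt}.\end{proof}

For the prior of Theorem \ref{thm:abstract}, the choice $h=\mathcal P_Ju_0$ gives $r_N\lesssim2^{-J\beta}$, and we may take $\Lambda_N=2^J$. Thus \eqref{eq:cltcond} holds for all $\beta>d/2$. A prior that undersmooths also removes the bias $u_N^*-u_0$.

\begin{cor}[Credible sets]\label{cor:coverage}
Let Assumption \ref{ass:op} hold with $k\le m-d/2$, or more generally with $\omega_N\to0$. Suppose that either
\begin{enumerate}
\item[(a)] $\pi_N=\pi$ is a fixed prior as in Section \ref{sec:priors}, and $u_0$ belongs to its RKHS; or
\item[(b)] $u_0\in\V\cap H^{m+\beta}$, and $\pi_N$ is the prior \eqref{eq:series} with $d/2<\beta_0<\beta$ and $\sqrt N2^{-J\beta}\to0$.
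\end{enumerate}
Let $\B$ be admissible. Then $\sqrt N(\bar u_N-u_0)\to\Nu$ in distribution in $\B$. If $0<a<1$ and $R_N$ is the posterior $(1-a)$-quantile of $\|u-\bar u_N\|_\B$, then $R_N=O_\PP(N^{-1/2})$ and
\[
\PP\big(\|u_0-\bar u_N\|_\B\le R_N\big)\to1-a .
\]
The same holds with $\hat u_N$ in place of $\bar u_N$.
\end{cor}
\begin{proof}See Appendix \ref{app:clt}.\end{proof}

\subsection{Sharpness}\label{sec:sharp}

The mean and the mode can be as far apart as Theorem \ref{thm:laplace} allows.

\begin{prop}\label{prop:mapsharp}
Let $\X=\mathbb T^5$, $\V=H^4$, $p=1$, $\sigma=1$, $u_0=0$ and $\mathcal M=1-\Delta$. Take
\[
\Lo[u]=\mathcal M^2u+\tfrac12(1-\cos\mathcal Mu),\qquad\|h\|_{\HN}=\|\mathcal M^{2+\beta_0/2}h\|_{L^2},\qquad\beta_0>5/2 .
\]
Then Assumptions \ref{ass:op} and \ref{ass:prior} hold with $k=2$ and $\omega_N=N^{(3-\beta_0)/(2\beta_0)}$. For some $c>0$,
\[
\PP\Big(\sqrt N\int(\hat u_N-\bar u_N)\dd x\ge c\,\omega_N\Big)\to1 .
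\]
Thus \eqref{eq:bvm} holds in $L^2$ for all $\beta_0>5/2$, but its version centred at the MAP holds if and only if $\beta_0>3$.
\end{prop}
\begin{proof}See Appendix \ref{app:sharp}.\end{proof}

Our results put no smoothness on the design density. It is known that an unknown rough design can rule out $\sqrt N$-consistent estimation \cite{RR,RTLV,HM}. The next statement adapts the mixture method of \cite{RTLV} to the present model and to a fixed truth.

\begin{prop}\label{prop:lower}
Let $\X=\mathbb T^d$, let $m$ be even, and let $\V=H^m$, $\Lo=(1-\Delta)^{m/2}$ and $0\le\beta<d/2$. For every sequence of real-valued estimators $T_N=T_N(\data)$ there are $u_0\in H^{m+\beta}$ and a design density $1/2\le p\le3/2$ for which $\sqrt N(T_N-\int u_0\dd x)$ is not tight.
\end{prop}
\begin{proof}See Appendix \ref{app:sharp}.\end{proof}

Taking $T_N=\int\bar u_N\dd x$ shows that, for $\beta<d/2$, no prior chosen without knowledge of $p$ gives the conclusion of Corollary \ref{cor:coverage} for all $u_0\in H^{m+\beta}$ and all $p$.

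\section{Examples}\label{sec:examples}

We revisit the four equations of \cite[Section 4]{GW}, where the stability estimate \eqref{eq:stab} is proved for each of them. Throughout, $\lambda>0$, and $\tau$ is smooth and nondecreasing with bounded derivatives of all positive orders.

\subsection{Semilinear elliptic equation}

Let $\Lo[u]=-\Delta u+\lambda u+\tau(u)$ with Dirichlet, Neumann or periodic boundary conditions, and let $d\le3$. Here $m=2$ and $k=0$. The BvM theorem holds at either centre, for every $u_0\in\V$, in $C^\gamma$ for $0\le\gamma<2-d/2$. The uniform norm was previously available only for $d=1$. For the series prior with $2^J\sim N^{1/(2\beta+d)}$ and any $\beta>0$, the Laplace approximation has total variation error $O_\PP(N^{-\beta/(2\beta+d)})$. If $u_0\in H^{2+\beta}$ with $\beta>d/2$, Corollary \ref{cor:coverage} gives calibrated credible bands of width $N^{-1/2}$.

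\subsection{A fourth-order elliptic equation}

Let $\Lo[u]=\Delta^2u+\lambda u$ with Navier boundary conditions, so that $m=4$ and $k=0$. The BvM theorem and the credible bands hold in the uniform norm for $d\le7$, compared with $d\le3$ in \cite{GW}.

\subsection{A stationary transport-reaction equation}

Let $\Lo[u]=u'+\lambda u+\tau(u)$ on $(0,1)$ with $u(0)=0$, so that $m=d=1$ and $k=0$. The BvM theorem holds at either centre in $C^\gamma$ for $\gamma<1/2$. In particular we obtain credible bands, which the topologies $H^\gamma$, $\gamma<1/2$, do not provide.

\subsection{A gradient-nonlinear elliptic equation}

Let $\Lo[u]=-\Delta u+\lambda u+\varphi(\nabla u)$ with Dirichlet or Neumann boundary conditions and $d\le3$. We assume that $\varphi\in C_b^\infty(\R^d)$ has a gradient small enough for \eqref{eq:stab} to hold. Here $m=2$ and $k=1$. Theorem \ref{thm:bvm} holds in the uniform norm for every $u_0\in\V$. The condition $\omega_N\to0$ is automatic for $d\le2$. For $d=3$ it reads $\Lambda_N=o(N^{1/4})$. This holds for fixed priors with $\beta_0>2$, and for the cut-off $2^J\sim N^{1/(2\beta+3)}$ with $\beta>1/2$.

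\appendix

\section{Proof for Section \ref{sec:contraction}}\label{app:contraction}

In all proofs $N$ is large. Dividing $Y$ and $\Lo$ by $\sigma$, we assume $\sigma=1$. Assumption \ref{ass:op} gives the following pointwise bounds, where $w=u-v$:
\begin{equation}\label{eq:pointwise}
\begin{gathered}
|\Lo[u]-\Lo[v]|\lesssim|w|_m,\qquad|\DL_uh|\lesssim|h|_m,\qquad|(\DL_u-\DL_v)h|\lesssim|w|_k|h|_k,\\
|\DDL_u[g,h]|\lesssim|g|_k|h|_k,\qquad|(\DDL_u-\DDL_v)[g,h]|\lesssim|w|_k|g|_k|h|_k .
\end{gathered}
\end{equation}
We also have
\begin{equation}\label{eq:sup}
\sup_x|h|_j(x)\lesssim\kappa_j\tn h,\qquad h\in\HN,\quad j\in\{k,m\}.
\end{equation}
To see this, extend $h$ to $\R^d$ by an operator that is bounded on $H^m$ and $H^{m+s}$; on the torus, use Fourier series. Fourier inversion and the Cauchy--Schwarz inequality give
\[
|h|_j^2(x)\lesssim\big(\|h\|_{H^m}^2+\Lambda_N^{-2s}\|h\|_{H^{m+s}}^2\big)\int_{\R^d}\frac{(1+|y|)^{2(j-m)}}{1+(|y|/\Lambda_N)^{2s}}\dd y .
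\]
The first factor is $\lesssim\tn h^2$, and the integral is $\lesssim\kappa_j^2$ because $2s>d$. Note also that $k\le m-d/4$ implies $\kappa_k^2\lesssim\kappa_m$.

Put $b=u_N^*-u_0$. For $g,h\in\HN$ put
\[
F_g=\Lo[u_N^*+g]-\Lo[u_N^*],\qquad\|h\|_\circ^2=\|\A h\|_N^2+N^{-1}\|h\|_{\HN}^2 .
\]

\begin{lem}\label{lem:events}
Fix $\theta>0$. There are events $\Omega_N\subset\Omega_N^X$, with $\Omega_N^X$ depending only on the design and $\PP(\Omega_N)\ge1-\theta/2$, such that the following holds for all $h\in\HN$ and all $g\in\HN$ with $\|g\|_{\HN}\le N$. On $\Omega_N^X$,
\begin{gather}
\big|\|h\|_\circ^2-\tn h^2\big|\le\alpha_N\tn h^2,\qquad\rho(h)\lesssim\tn h,\qquad\rho(b)\lesssim r_N,\label{eq:E1}\\
\tn g\lesssim\|F_g\|_N+N^{-1/2}\|g\|_{\HN}+\delta_N .\label{eq:E2}
\end{gather}
On $\Omega_N$,
\begin{equation}\label{eq:E3}
|\langle\eps,F_g\rangle_N|\lesssim\delta_N(\tn g+\delta_N),\qquad
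|\langle\eps,\DDL_{u_0}[h,h]\rangle_N|\le\alpha_N\tn h^2,\qquad\|\eps\|_{N,4}\le2 .
\end{equation}
\end{lem}

\begin{proof}
The bound on $\rho(b)$ follows from Markov's inequality, since $b$ is deterministic and $\|b\|_{W^{k,4}}\lesssim\|b\|_{H^m}\lesssim r_N$. The bound on $\eps$ is the law of large numbers.

Consider the following families, indexed by the unit ball of $(\HN,\tn\cdot)$:
\[
\A h,\qquad|h|_m,\qquad|h|_k^2,\qquad\DDL_{u_0}[h,h],\qquad t^{-1}F_{th}.
\]
Here $t$ ranges over the powers of two in $[N^{-1},N^C]$. All families are bounded in $L^2_p$. Their increments are pointwise $\lesssim|h-h'|_m$, or $\lesssim\kappa_k|h-h'|_k$ for the two quadratic families. By \eqref{eq:sup} and $\kappa_k^2\lesssim\kappa_m$, Lemma \ref{lem:chaining} applies to each of them with $\kappa\lesssim\kappa_m$. There are $O(\log N)$ families. By Markov's inequality, with probability $1-O(\log^{-1/2}N)$, both suprema in that lemma are at most $\alpha_N$ for all of them. This gives \eqref{eq:E1} and the second bound in \eqref{eq:E3}.

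If $\|g\|_{\HN}\le N$, then $\tn g$ is bounded by a power of $N$. Choose the smallest $t$ in our range with $t\ge\tn g$. We obtain the first bound in \eqref{eq:E3}, and
\[
\|F_g\|_{L^2_p}\le\|F_g\|_N+2\sqrt{\alpha_N}\,(\tn g+N^{-1}).
\]
By \eqref{eq:stab}, $\|g\|_{H^m}\le\|b+g\|_{H^m}+\|b\|_{H^m}\lesssim\|F_g\|_{L^2_p}+r_N$. Combining the two bounds and absorbing $\sqrt{\alpha_N}\tn g$ gives \eqref{eq:E2}.
\end{proof}

From now on we fix $\theta$ and work on $\Omega_N$, from which we remove further events of probability $o(1)$ as needed. Constants may depend on $\theta$.

\paragraph{Reduction to finite dimensions.}
Let $H_X\subset\HN$ be the orthogonal complement of
\[
\{h\in\HN:\partial^ah(X_i)=0\text{ for all }|a|\le m,\ i\le N\}.
\]
Its dimension is $O(N)$. Given the design, a prior draw is a sum $u+u^\perp$ of independent centred Gaussian terms. The law $\pi_X$ of $u$ is standard Gaussian on $(H_X,\|\cdot\|_{\HN})$, and $\rho(u^\perp)=0$. The likelihood does not depend on $u^\perp$. Under the posterior, the two terms are therefore still independent, $u^\perp$ keeps its law, and $u$ has the law
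\[
\mu(\mathrm du)\propto e^{-NQ(u)}\dd u\qquad\text{on }H_X .
\]
In particular $\bar u_N$ is the mean of $\mu$. Minimisers of $Q$ exist and lie in $H_X$.

Let $Z$ be standard Gaussian on $(H_X,\|\cdot\|_\circ)$. The decomposition $\HN=H_X\oplus H_X^\perp$ is also orthogonal for $\|\cdot\|_\circ$, so $Z+\sqrt Nu^\perp$ has RKHS $(\HN,\|\cdot\|_\circ)$. Expectations over $Z$ or $u$ are conditional on the data. By \eqref{eq:sup} and \eqref{eq:E1}, for each fixed $q$,
\begin{equation}\label{eq:Zmom}
\sup_x\big(\E|Z|_j^q(x)\big)^{1/q}\lesssim\kappa_j,\qquad j\in\{k,m\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
Write $f_u=\Lo[u]-\Lo[u_0]$ and
\[
l(u)=\ell_N(u)-\ell_N(u_0)=N\langle\eps,f_u\rangle_N-\tfrac N2\|f_u\|_N^2 .
\]

\textbf{Step 1: the denominator.}
Let $\Sigma$ be the symmetric operator on $(H_X,\|\cdot\|_{\HN})$ with quadratic form $N\|\A h\|_N^2$. Then $\|\Sigma\|\le N^C$, and $Z/\sqrt N$ has covariance $(I+\Sigma)^{-1}$. Hence
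\begin{equation}\label{eq:trace}
\operatorname{tr}\big(\Sigma(I+\Sigma)^{-1}\big)=\E\|\A Z\|_N^2\lesssim\kappa_m^2 .
\end{equation}
Since $\log(1+x)\le\frac{x}{1+x}(1+\log(1+x))$, we get $\log\det(I+\Sigma)\lesssim\kappa_m^2\log N$. Let $\nu$ be the law of $v^*+Z/\sqrt N$, where $v^*$ is the projection of $u_N^*$ onto $H_X$. Then
\[
2\KL(\nu\|\pi_X)\le\|u_N^*\|_{\HN}^2+\log\det(I+\Sigma)\lesssim N\delta_N^2,\qquad
\int\|f_u\|_N^2\dd\nu\lesssim\rho(b)^2+\frac{\kappa_m^2}N\lesssim\delta_N^2 .
\]
Given the design, $N\int\langle\eps,f_u\rangle_N\dd\nu$ is centred Gaussian with variance $\lesssim N\delta_N^2$. Also $N\delta_N^2\ge\log^6N$. Outside an event of probability $o(1)$, Jensen's inequality therefore gives
\begin{equation}\label{eq:evidence}
\log\int e^{l}\dd\pi_X\ge\int l\dd\nu-\KL(\nu\|\pi_X)\ge-C_1N\delta_N^2 .
\end{equation}

\textbf{Step 2: a sieve.}
As in \cite{VZ}, we split a prior draw into a small part and a part of controlled RKHS norm. For $u\in H_X$ put
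\[
u'=(I+\Sigma)^{-1}u,\qquad u''=u-u',\qquad\Psi(u)=\rho(u')+N^{-1/2}\|u''\|_{\HN}.
\]
Under $\pi_X$, the covariances of $u'$ and $u''$ are at most $(I+\Sigma)^{-1}$ and $\Sigma(I+\Sigma)^{-1}$. So $\int\Psi\dd\pi_X\lesssim\kappa_m/\sqrt N$ by \eqref{eq:Zmom} and \eqref{eq:trace}. Moreover $\rho(u')\lesssim\|u'\|_\circ\le N^{-1/2}\|u\|_{\HN}$, so the seminorm $\Psi$ is $CN^{-1/2}$-Lipschitz. For a large constant $M$, Gaussian concentration gives $\pi_X(\Psi>M\delta_N)\le e^{-(C_1+2)N\delta_N^2}$. Given the design, $e^{l(u)}$ has mean one. By Markov's inequality, outside an event of probability $o(1)$,
\begin{equation}\label{eq:sieve}
\int_{\{\Psi>M\delta_N\}}e^l\dd\pi_X\le e^{-(C_1+1)N\delta_N^2}.
\end{equation}

\textbf{Step 3: the numerator on the sieve.}
Suppose $\Psi(u)\le M\delta_N$ and $\rho(u-u_0)>L\delta_N$. Put $g=u''-u_N^*$ and $\zeta_u=f_u-F_g$. Since $u-u_0=g+u'+b$,
\[
N^{-1/2}\|g\|_{\HN}+\rho(u-u_0-g)+\|\zeta_u\|_N\lesssim\delta_N ,
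\]
with a constant independent of $L$. For large $L$, \eqref{eq:E1} gives $\tn g\gtrsim L\delta_N$, and then \eqref{eq:E2} gives $\|f_u\|_N\gtrsim\tn g$. By \eqref{eq:E3},
\[
l(u)\le-cL^2N\delta_N^2+N\langle\eps,\zeta_u\rangle_N .
\]
The function $\zeta_u$ does not depend on $\eps$, so $e^{N\langle\eps,\zeta_u\rangle_N}$ has conditional mean at most $e^{CN\delta_N^2}$. For large $L$, Markov's inequality shows that the integral of $e^l$ over these $u$ also obeys the bound in \eqref{eq:sieve}, outside an event of probability $o(1)$. Together with \eqref{eq:evidence}, this proves the first claim.

\textbf{Step 4: the MAP.}
Let $\hat u$ be any minimiser of $Q$ and put $g=\hat u-u_N^*$. We have $\|\hat u\|_{\HN}^2\le2NQ(u_N^*)\lesssim N$, so $\|g\|_{\HN}\le N$. Using $\|x+y\|^2\ge\frac12\|x\|^2-\|y\|^2$, and then \eqref{eq:E2} and \eqref{eq:E3}, we find
\begin{align*}
0\ge Q(\hat u)-Q(u_N^*)&\ge\tfrac14\|F_g\|_N^2+\tfrac1{4N}\|g\|_{\HN}^2-\langle\eps,F_g\rangle_N-Cr_N^2\\
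&\ge c\tn g^2-C\delta_N\tn g-C\delta_N^2 .
\end{align*}
Hence $\tn g\lesssim\delta_N$, and $\rho(\hat u-u_0)\le\rho(g)+\rho(b)\lesssim\delta_N$.
\end{proof}

\section{Proofs for Section \ref{sec:bvm}}

\subsection{A transport inequality in all norms}

\begin{prop}\label{prop:transport}
Let $\mu(\mathrm dx)\propto e^{-U(x)}\dd x$ be a probability measure on $\R^n$ with all moments finite. Let $0<\delta\le1/6$ and $0<\eta\le1/2$. Let $A$ be closed with $\mu(A)\ge1-\eta$, and let $K$ be an open convex set containing $\{x:\operatorname{dist}(x,A)\le1\}$. Suppose that some $U_0\in C^2(K)$ satisfies
\[
|U-U_0|\le\eta,\qquad\|\nabla^2U_0-I\|_{\rm op}\le\delta\qquad\text{on }K .
\]
Then there is a coupling of $\vartheta\sim\mu$ and $\xi\sim N(0,I)$ such that, for every seminorm $\|\cdot\|$ on $\R^n$ and every $q\ge1$,
\[
\big(\E\|\vartheta-\E\vartheta-\xi\|^q\big)^{1/q}\le C\big(\delta+\eta^{1/(2q)}M_q\big)\big(\E\|\xi\|^q\big)^{1/q}.
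\]
Here $C$ is an absolute constant and $M_q=(\E|\vartheta|^{2q}+\E|\xi|^{2q})^{1/(2q)}$.
\end{prop}

\begin{proof}
\textbf{Step 1: extension.}
Wells' theorem \cite{Wel,LeG} states the following. Suppose a function $R$ and a vector field $v$ on a subset of $\R^n$ satisfy, for all $x,y$ in that subset,
\[
R(y)-R(x)-\tfrac12\langle v(x)+v(y),y-x\rangle\le\tfrac M4|x-y|^2-\tfrac1{4M}|v(x)-v(y)|^2 .
\]
Then $R$ extends to a function on $\R^n$ with $M$-Lipschitz gradient.

Take $R=U_0-|x|^2/2$ and $v=\nabla R$ on $K$. Since $K$ is convex, the left side is at most $\frac\delta2|x-y|^2$, and $|v(x)-v(y)|\le\delta|x-y|$. So the condition holds with $M=3\delta$. Convolving the extension with a symmetric mollifier of small support changes it by at most $\eta$. Adding $|x|^2/2$, we obtain a smooth function $W$ with
\[
(1-3\delta)I\le\nabla^2W\le(1+3\delta)I\ \text{ on }\R^n,\qquad|W-U|\le2\eta\ \text{ on }K .
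\]
Let $\nu\propto e^{-W}\dd x$ be the corresponding probability measure.

\textbf{Step 2: $\TV(\mu,\nu)\le C\eta$.}
We have $\nu(K\setminus A)/\nu(A)\le e^{4\eta}\mu(K\setminus A)/\mu(A)\le C\eta$. Since $\nabla^2W\ge I/2$, the Poincar\'e inequality $\operatorname{Var}_\nu\phi\le2\int|\nabla\phi|^2\dd\nu$ holds \cite{BGL}. Applied to $\phi=(1-\operatorname{dist}(\cdot,A))_+$, it gives
\[
\nu(A)\nu(K^c)\le\operatorname{Var}_\nu\phi\le2\nu(K\setminus A)\le C\eta\,\nu(A).
\]
Thus $\nu(A^c)\le C\eta$. The conditional laws of $\mu$ and $\nu$ given $A$ have a density ratio between $e^{-4\eta}$ and $e^{4\eta}$. The claim follows.

\textbf{Step 3: transport.}
We use Caffarelli's theorem \cite{Caf} in the form given in \cite[Theorem 1]{CP}. If $e^{-W_1}$ and $e^{-W_2}$ are smooth probability densities with $\nabla^2W_1\le a_1I$ and $\nabla^2W_2\ge a_2I>0$, then the Brenier map from the first to the second is $\sqrt{a_1/a_2}$-Lipschitz.

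Let $T$ be the Brenier map from $N(0,I)$ to $\nu$. We apply the theorem to $T$ and to its inverse, which is the Brenier map in the other direction. As $T$ is the gradient of a convex function, $\nabla T$ is symmetric and nonnegative almost everywhere. Therefore
\[
(1+3\delta)^{-1/2}I\le\nabla T\le(1-3\delta)^{-1/2}I ,
\]
and $F(x)=T(x)-x$ satisfies $\|\nabla F\|_{\rm op}\le3\delta$.

The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} states that, for Lipschitz $F$ and an independent copy $\xi'$ of $\xi$,
\[
\E\|F(\xi)-\E F(\xi)\|^q\le(\pi/2)^q\,\E\|\nabla F(\xi)\xi'\|^q .
\]
If a fixed matrix $\mathsf M$ has operator norm at most $a$, then $a\xi'$ has the law of $\mathsf M\xi'$ plus an independent centred Gaussian vector. Jensen's inequality gives $\E\|\mathsf M\xi'\|^q\le a^q\E\|\xi'\|^q$. Conditioning on $\xi$, we obtain
\begin{equation}\label{eq:pisier}
\big(\E\|T(\xi)-\E T(\xi)-\xi\|^q\big)^{1/q}\le\tfrac{3\pi}2\,\delta\,\big(\E\|\xi\|^q\big)^{1/q}.
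\end{equation}

\textbf{Step 4: conclusion.}
By Step 2, we can couple $\vartheta$ with $\xi$ so that $\zeta=\vartheta-T(\xi)$ vanishes outside an event of probability $C\eta$. Let $(\vartheta',\xi',\zeta')$ be an independent copy. Then $|\zeta-\zeta'|\le|\vartheta-\vartheta'|+\sqrt2|\xi-\xi'|$. The Jensen and Cauchy--Schwarz inequalities give
\[
\big(\E|\zeta-\E\zeta|^q\big)^{1/q}\le\big(\E|\zeta-\zeta'|^q\big)^{1/q}\le C\eta^{1/(2q)}M_q .
\]
Every seminorm satisfies $\|x\|\le\sqrt{\pi/2}\,|x|\,\E\|\xi\|$, as one sees by conditioning on $\langle\xi,x\rangle$. Combining this with \eqref{eq:pisier} completes the proof.
\end{proof}

\subsection{Proofs for the posterior mean centring}\label{app:mean}

\begin{lem}\label{lem:hessian}
On $\Omega_N$, for all $u,h\in\HN$,
\[
\big|\DD^2Q(u)[h,h]-\|h\|_\circ^2\big|\lesssim\big(\rho(u-u_0)+\alpha_N\big)\|h\|_\circ^2 .
\]
\end{lem}

\begin{proof}
The difference equals
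\[
\|\DL_uh\|_N^2-\|\A h\|_N^2+\big\langle\Lo[u]-\Lo[u_0]-\eps,\DDL_u[h,h]\big\rangle_N .
\]
Put $w=u-u_0$. By \eqref{eq:pointwise}, its modulus is at most
\[
CP_N\big(|w|_k|h|_k|h|_m+|w|_m|h|_k^2+|\eps||w|_k|h|_k^2\big)+\big|\langle\eps,\DDL_{u_0}[h,h]\rangle_N\big| .
\]
By H\"older's inequality and $\|\eps\|_{N,4}\le2$, the first term is $\lesssim\rho(w)\rho(h)^2$. Now use \eqref{eq:E1} and \eqref{eq:E3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bvm}]
Give $H_X$ the Euclidean norm $\sqrt N\|\cdot\|_\circ$, for which $Z/\sqrt N$ is standard Gaussian. We apply Proposition \ref{prop:transport} with $U=U_0=NQ$ and
\[
A=\{u\in H_X:\rho(u-u_0)\le L\delta_N\},\qquad K=\{u\in H_X:\rho(u-u_0)<2L\delta_N\}.
\]
On the Euclidean unit ball, $\rho\lesssim N^{-1/2}=o(\delta_N)$, so $K$ contains the required neighbourhood of $A$. By Lemma \ref{lem:hessian} we may take $\delta=C\delta_N$. By Theorem \ref{thm:contraction} we may take $\eta=2e^{-N\delta_N^2}\le2e^{-\log^6N}$.

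It remains to bound $M_q$. By \eqref{eq:evidence} and \eqref{eq:E3}, $\int e^{\ell_N}\dd\pi_X\ge e^{-N^2}$. Since $\ell_N\le0$ and $\dim H_X\lesssim N$,
\begin{equation}\label{eq:tails}
\mu(\|u\|_{\HN}>t)\le e^{N^2}\pi_X(\|u\|_{\HN}>t)\le e^{N^2-t^2/4},\qquad t\ge N .
\end{equation}
So $M_q$ is bounded by a power of $N$, and $\eta^{1/(2q)}M_q\le\delta_N$ for large $N$. We obtain a coupling of $u\sim\mu$ and $Z$ such that, for every seminorm on $H_X$,
\begin{equation}\label{eq:coupling}
\big(\E\|\sqrt N(u-\bar u_N)-Z\|^q\big)^{1/q}\lesssim\delta_N\big(\E\|Z\|^q\big)^{1/q}.
\end{equation}

Let $\Gamma_N^\circ$ be the law of $Z+\sqrt Nu^\perp$. Its RKHS norm $\|\cdot\|_\circ$ is at least $\|\cdot\|_\LAN/2$. By Jensen's inequality and the comparison \eqref{eq:anderson}, $\E\|Z\|_\B^q\lesssim\int\|x\|_\B^q\dd\Nu$. Adding the same $\sqrt Nu^\perp$ to both vectors in \eqref{eq:coupling} gives $\W_{q,\B}(\bar\Pi_N,\Gamma_N^\circ)\lesssim\delta_N$.

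Next let $\mathsf M$ be the symmetric operator on $(\HN,\tn\cdot)$ with quadratic form $\|\cdot\|_\circ^2$. Then $\|\mathsf M-I\|\le\alpha_N$ by \eqref{eq:E1}. For an orthonormal basis $(h_j)$ of this space, the series $\sum\xi_j\mathsf M^{-1/2}h_j$ and $\sum\xi_jh_j$ couple $\Gamma_N^\circ$ and $\Gamma_N$. The covariance of their difference is at most $\alpha_N^2$ times that of $\Nu$. So $\W_{q,\B}(\Gamma_N^\circ,\Gamma_N)\lesssim\alpha_N$ by \eqref{eq:anderson}. Since $\theta$ was arbitrary, $\W_{q,\B}(\bar\Pi_N,\Gamma_N)=O_\PP(\delta_N)$. Finally, $\W_{q,\B}(\Gamma_N,\Nu)\to0$ by Lemma \ref{lem:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Put $D=\dim V_J$ and $\epsilon_N=N^{-\beta/(2\beta+d)}\log N$. Since $\beta>d/2$, we have $D^2\le N^{1-c}$ and $\sqrt D\epsilon_N\to0$. Under the present hypotheses, \cite[Theorem 3.2]{GW} provides $L,c>0$ such that
\[
A=\{u\in V_J:\|u-u_0\|_{H^m}\le L\epsilon_N\}\quad\text{satisfies}\quad\Pi_N(A^c|\data)=O_\PP(e^{-cN\epsilon_N^2}).
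\]
Let $K=\{u\in V_J:\|u-u_0\|_{H^m}<2L\epsilon_N\}$. The proof of \eqref{eq:sup}, with $\Lambda_N=2^J$, shows that $\|h\|_{W^{m,\infty}}\lesssim\sqrt D\|h\|_{H^m}$ on $V_J$. Comparing $u$ with $\mathcal P_Ju_0$, we find $\|u-u_0\|_{W^{m,\infty}}\lesssim1$ on $K$.

\textbf{Step 1: smoothing the operator.}
Let $h_1,\dots,h_D$ be an $H^m$-orthonormal basis of $V_J$. Let $\zeta_1,\dots,\zeta_D$ be independent variables with a fixed smooth density supported in $[-1,1]$. For $t=N^{-a}$, with $a$ a large constant depending on $q$, put
\[
\Lo^t[u]=\E_\zeta\,\Lo\Big[u+t\sum_j\zeta_jh_j\Big].
\]
For each $x$, the map $u\mapsto\Lo^t[u](x)$ is smooth on $V_J$. Differentiating the density shows that its first three derivatives are bounded on $K$ by a power of $N$, uniformly in $x$.

Assumption \ref{ass:abstract} bounds the first and second differences of $\Lo$ near $u_0$, in both $L^2$ and $L^\infty$. These bounds are preserved by averaging, and they pass to the derivatives by Fatou's lemma. Thus, for $u\in K$ and $h\in V_J$ with $\|h\|_{H^m}\le1$, we have $\|\Lo^t[u]-\Lo[u]\|_{L^\infty}\lesssim tD$ and
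\begin{align*}
\|\Lo^t[u]-\Lo[u_0]\|_{L^2}&\lesssim\epsilon_N,&\|\Lo^t[u]-\Lo[u_0]\|_{L^\infty}&\lesssim1,\\
\|\DL^t_uh-\A h\|_{L^2}&\lesssim\epsilon_N,&\|\DL^t_uh\|_{L^\infty}&\lesssim\sqrt D,\\
\|\DDL^t_u[h,h]\|_{L^2}&\lesssim1,&\|\DDL^t_u[h,h]\|_{L^\infty}&\lesssim D .
\end{align*}
Define $Q^t$ as $Q$, with $\Lo^t$ in place of $\Lo$. On the event $\|\eps\|_N\le2$, we have $N|Q^t-Q|\le N^{2-a}$ on $K$.

\textbf{Step 2: the Hessian.}
We have $\DD^2Q^t(u)[h,h]=P_N\Xi_{u,h}+N^{-1}\|h\|_{\HN}^2$, where
\[
\Xi_{u,h}=(\DL^t_uh)^2+\big(\Lo^t[u]-\Lo[u_0]-\eps\big)\DDL^t_u[h,h].
\]
By Step 1, $\E\Xi_{u,h}=\|h\|_\LAN^2+O(\epsilon_N)$. Also $|\Xi_{u,h}|\le(1+|\eps|)f(X)$ for a function $f$ with $\|f\|_{L^\infty}+\|f\|_{L^2}^2\lesssim D$. Hence $\E|\Xi_{u,h}|^j\le j!\,C^jD^{j-1}$ for $j\ge2$. Bernstein's inequality gives
\[
\PP\big(|P_N\Xi_{u,h}-\E\Xi_{u,h}|>y\big)\le2e^{-cNy^2/D},\qquad0<y\le1 .
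\]
The map $(u,h)\mapsto\Xi_{u,h}$ is Lipschitz with constant $(1+|\eps|)N^C$. So it suffices to take a union bound over a net with $e^{CD\log N}$ points. With probability tending to one,
\[
\big|\DD^2Q^t(u)[h,h]-\tn h^2\big|\le\delta\tn h^2,\qquad u\in K,\ h\in V_J,
\]
where $\delta=C(\epsilon_N+D\sqrt{\log N/N})\to0$.

\textbf{Step 3: conclusion.}
As $\beta_0>d/2$, we have $\int\|u\|_{H^m}^2\dd\pi_N\lesssim1$, and so $\E\int|\ell_N|\dd\pi_N\lesssim N$. By the Jensen and Markov inequalities, $\int e^{\ell_N}\dd\pi_N\ge e^{-N^2}$ with probability tending to one. The tail bound \eqref{eq:tails} then holds for the posterior on $V_J$.

Apply Proposition \ref{prop:transport} on $(V_J,\sqrt N\tn\cdot)$ with $U=NQ$, $U_0=NQ^t$ and $\eta=N^{2-a}$. The moment $M_q$ is bounded by a power of $N$ that does not depend on $a$. For large $a$ we therefore get $\W_{q,\B}(\bar\Pi_N,\Gamma_N)\lesssim\delta$ with probability tending to one. Lemma \ref{lem:gauss} completes the proof.
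\end{proof}

\subsection{Proofs for the MAP centring}\label{app:map}

Let $\|\cdot\|_*$ be the dual norm of $\|\cdot\|_\circ$ on $\HN$. By Lemma \ref{lem:hessian}, there is $c_0>0$ such that $\DD^2Q(u)[h,h]\ge\frac12\|h\|_\circ^2$ on the convex set $\{\rho(u-u_0)\le c_0\}$. This set contains every minimiser of $Q$. Hence the MAP is unique, $\Pi_N^{\rm Lap}$ is defined, and
\begin{equation}\label{eq:convex}
\|v-\hat u_N\|_\circ\le2\|\DD Q(v)\|_*\qquad\text{if }v\in\HN,\ \rho(v-u_0)\le c_0 .
\end{equation}

Let $\mathcal R_v(w)[g]$ be the remainder in the first-order Taylor expansion of $u\mapsto\langle\Lo[u]-Y,\DL_ug\rangle_N$ at $v$, with increment $w$. With $e_v=\Lo[v]-Y$ and $f=\Lo[v+w]-\Lo[v]$,
\begin{equation}\label{eq:R}
\begin{split}
\mathcal R_v(w)[g]=P_N\Big[&e_v\big(\DL_{v+w}g-\DL_vg-\DDL_v[w,g]\big)\\
&+f\,(\DL_{v+w}-\DL_v)g+(f-\DL_vw)\,\DL_vg\Big].
\end{split}
\end{equation}
For $v,w\in\HN$ this is also the Taylor remainder of $\DD Q$. By \eqref{eq:pointwise},
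\begin{equation}\label{eq:Rbound}
|\mathcal R_v(w)[g]|\lesssim P_N\big(|e_v||w|_k^2|g|_k+|w|_m|w|_k|g|_k+|w|_k^2|g|_m\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Suppose that $\rho(v-u_0)\le c_0$, so that $\|e_v\|_N\lesssim1$. Suppose also that $w$ is random, given the data, with
\begin{equation}\label{eq:wmom}
\sup_x\big(\E|w|_j^4(x)\big)^{1/4}\lesssim\kappa_j/\sqrt N,\qquad j\in\{k,m\}.
\end{equation}
By \eqref{eq:Rbound}, the Cauchy--Schwarz inequality and \eqref{eq:E1},
\begin{equation}\label{eq:Rmom}
\E\|\mathcal R_v(w)\|_*^2\lesssim P_N\Big((1+|e_v|)^2\,\E\big[|w|_m^2|w|_k^2\big]\Big)\lesssim\frac{\kappa_m^2\kappa_k^2}{N^2}=\frac{\omega_N^2}N .
\end{equation}

Let $u\sim\mu$. Applying \eqref{eq:coupling} to the seminorms $|\cdot|_j(x)$ and using \eqref{eq:Zmom}, we see that $w=u-\bar u_N$ satisfies \eqref{eq:wmom}. Theorem \ref{thm:contraction} and \eqref{eq:tails} give $\rho(\bar u_N-u_0)\le\E\rho(u-u_0)\lesssim\delta_N$.

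The derivative $\DD Q$ grows at most linearly and $e^{-NQ}$ has Gaussian tails. Integration by parts on $H_X$ therefore gives $\E\,\DD Q(u)=0$; on $H_X^\perp$, the functional $\DD Q(u)$ vanishes identically. We expand at $\bar u_N$. The linear term has mean zero, so
\begin{equation}\label{eq:ibp}
\DD Q(\bar u_N)=-\E\,\mathcal R_{\bar u_N}(u-\bar u_N).
\end{equation}
Now \eqref{eq:convex} and \eqref{eq:Rmom} give
\begin{equation}\label{eq:meanmode}
\|\bar u_N-\hat u_N\|_{H^m}\lesssim\|\bar u_N-\hat u_N\|_\circ\lesssim\omega_N/\sqrt N .
\end{equation}

Suppose that $\omega_N\to0$. The BvM theorem centred at the MAP follows from \eqref{eq:meanmode} and Theorem \ref{thm:bvm}. By \eqref{eq:meanmode} and \eqref{eq:sup}, $w=u-\hat u_N$ also satisfies \eqref{eq:wmom}. Let $\hat\mu$ be the Gaussian measure on $H_X$ with mean $\hat u_N$ and precision $N\DD^2Q(\hat u_N)$. Then $\Pi_N^{\rm Lap}$ is the convolution of $\hat\mu$ with the law of $u^\perp$.

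In the Euclidean structure given by this precision, the Gaussian transport and logarithmic Sobolev inequalities \cite{BGL} read
\[
\W_2^2(\mu,\hat\mu)\le2\KL(\mu\|\hat\mu)\le\int\Big|\nabla\log\frac{\mathrm d\mu}{\mathrm d\hat\mu}\Big|^2\dd\mu .
\]
The derivative of $\log(\mathrm d\mu/\mathrm d\hat\mu)$ at $u$ is $-N\mathcal R_{\hat u_N}(u-\hat u_N)$. By \eqref{eq:Rmom}, the right side is at most
\[
2N\,\E\|\mathcal R_{\hat u_N}(u-\hat u_N)\|_*^2\lesssim\omega_N^2 .
\]
The Euclidean norm here is $\gtrsim\sqrt N\|\cdot\|_{H^m}$, which gives the Wasserstein bound. Pinsker's inequality gives the bound in total variation. Neither distance increases under convolution with the law of $u^\perp$.
\end{proof}

\subsection{Proofs for asymptotic normality and coverage}\label{app:clt}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $\phi_i\in\HN$ represent the functional $g\mapsto\A g(X_i)$ for $\langle\cdot,\cdot\rangle_\circ$, so that $\|\phi_i\|_\circ\lesssim\kappa_m$. Put $z=N^{-1}\sum_i\eps_i\phi_i$. Then $\langle z,g\rangle_\circ=\langle\eps,\A g\rangle_N$ for all $g\in\HN$. Given the design, $z$ is centred Gaussian, and $\langle z,g\rangle_\circ$ has variance at most $\|g\|_\circ^2/N$. By \eqref{eq:sup}, $z$ satisfies \eqref{eq:wmom} with the expectation taken over $\eps$. Consequently $w=b+z$ satisfies
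\begin{equation}\label{eq:wsize}
\rho(w)=O_\PP(r_N+\kappa_m/\sqrt N),\qquad\big\||w|_k\big\|_{N,4}=O_\PP(r_N+\kappa_k/\sqrt N).
\end{equation}

\textbf{Step 1: linearisation.}
The normal equation for $u_N^*$ is $\langle b,g\rangle_\LAN+N^{-1}\langle u_N^*,g\rangle_{\HN}=0$. Expanding at $u_0$ and using the definition of $z$, we get
\begin{equation}\label{eq:score}
\begin{split}
\DD Q(u_N^*+z)[g]={}&\Big(\langle\A b,\A g\rangle_N-\langle b,g\rangle_\LAN-\langle\eps,\DDL_{u_0}[b,g]\rangle_N\Big)\\
&-\langle\eps,\DDL_{u_0}[z,g]\rangle_N+\mathcal R_{u_0}(w)[g].
\end{split}
\end{equation}
We bound the three terms in the dual norm.

The first is an average of independent centred elements of the dual of $(\HN,\tn\cdot)$. By \eqref{eq:pointwise} and \eqref{eq:sup}, their second moments are $\lesssim\kappa_m^2r_N^2$. So this term is $O_\PP(\kappa_mr_N/\sqrt N)$.

The second is $-N^{-2}\sum_{i,j}\eps_i\eps_ja_{ij}$, where $a_{ij}[g]=\DDL_{u_0}[\phi_j,g](X_i)$. Its conditional mean satisfies
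\[
\Big|N^{-2}\sum_ia_{ii}[g]\Big|\lesssim N^{-2}\sum_i|\phi_i|_k(X_i)\,|g|_k(X_i)\lesssim\frac{\kappa_m\kappa_k}N\|g\|_\circ .
\]
Its conditional variance is at most $2N^{-4}\sum_{i,j}\|a_{ij}\|_*^2$. We have $\|a_{ij}\|_*\lesssim\kappa_k|\phi_j|_k(X_i)$ and
\[
\sum_j|\phi_j|_k^2(x)=N^2\E_\eps|z|_k^2(x)\lesssim N\kappa_k^2 .
\]
So the variance is $\lesssim\kappa_k^4/N^2$, and the second term is $O_\PP(\omega_N/\sqrt N)$.

For the third term, $e_{u_0}=-\eps$. By \eqref{eq:Rbound} and H\"older's inequality, $\|\mathcal R_{u_0}(w)\|_*\lesssim\rho(w)\||w|_k\|_{N,4}$, which is controlled by \eqref{eq:wsize}.

Inserting these bounds in \eqref{eq:score} and using \eqref{eq:convex}, we find
\[
\sqrt N\|\hat u_N-u_N^*-z\|_{H^m}=O_\PP\big(\omega_N+\kappa_mr_N+\sqrt Nr_N^2\big)=o_\PP(1).
\]
By \eqref{eq:meanmode}, the same holds for $\bar u_N$.

\textbf{Step 2: the limit of $\sqrt Nz$.}
Fix any sequence of designs in $\Omega_N^X$. For $\psi\in\B^*$, let $\psi_0\in\V$ represent $\psi$ for the LAN inner product, and let $\phi\in\HN$ represent $\psi$ for $\langle\cdot,\cdot\rangle_\circ$. The conditional variance of $\sqrt N\psi(z)$ is
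\[
\|\A\phi\|_N^2\le\|\phi\|_\circ^2\le(1-\alpha_N)^{-1}\|\psi_0\|_\LAN^2 .
\]
By Assumption \ref{ass:prior}(ii), there are $g_N\in\HN$ with $g_N\to\psi_0$ in $\V$ and $N^{-1/2}\|g_N\|_{\HN}\to0$. Then
\[
\psi(g_N)=\langle\phi,g_N\rangle_\circ\le\|\A\phi\|_N\|g_N\|_\circ+\|\phi\|_\circ N^{-1/2}\|g_N\|_{\HN}.
\]
Here $\psi(g_N)\to\|\psi_0\|_\LAN^2$ and $\|g_N\|_\circ\to\|\psi_0\|_\LAN$. Hence the variance tends to $\|\psi_0\|_\LAN^2$. By Lemma \ref{lem:gauss}, the conditional law of $\sqrt Nz$ converges to $\Nu$. Since $\theta$ was arbitrary, so does the unconditional law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coverage}]
In case (a), let $\mathbb H$ be the RKHS of $\pi$ and put $h=u_0$. In case (b), let $\mathbb H$ be the RKHS of the untruncated series and put $h=\mathcal P_Ju_0$. In both cases $u_0\in\mathbb H$. Using $h$ as a competitor in the definition of $r_N$ gives
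\[
Nr_N^2=N\|b\|_\LAN^2+\|u_N^*\|_{\mathbb H}^2\le\|u_0\|_{\mathbb H}^2+o(1).
\]
Thus $r_N=O(N^{-1/2})$ and \eqref{eq:cltcond} holds. The sequence $u_N^*$ is bounded in $\mathbb H$ and converges to $u_0$ in $\V$, so it converges weakly in $\mathbb H$. Therefore $\liminf\|u_N^*\|_{\mathbb H}\ge\|u_0\|_{\mathbb H}$, and the display gives $\sqrt N\|b\|_\LAN\to0$. The first claim now follows from Theorem \ref{thm:clt}.

The function $t\mapsto\Nu(\|x\|_\B\le t)$ is log-concave, takes values in $(0,1)$ for $t>0$, vanishes at zero and tends to one \cite{Bog}. It is therefore continuous and strictly increasing. By Theorem \ref{thm:bvm}, $\sqrt NR_N$ converges in probability to its $(1-a)$-quantile. Slutsky's lemma gives the coverage. The statements for $\hat u_N$ follow from \eqref{eq:meanmode}.
\end{proof}

\section{Proofs for Section \ref{sec:sharp}}\label{app:sharp}

\begin{proof}[Proof of Proposition \ref{prop:mapsharp}]
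We have $k=2\le4-5/4$ and
\[
\|\Lo[u]\|_{L^2}\ge\|\mathcal M^2u\|_{L^2}-\tfrac12\|\mathcal Mu\|_{L^2}\ge\tfrac12\|\mathcal M^2u\|_{L^2}.
\]
So the assumptions hold with $\A=\mathcal M^2$ and $\Lambda_N=N^{1/(2\beta_0)}$. Here $\kappa_m=\Lambda_N^{5/2}$ and $\kappa_k=\Lambda_N^{1/2}$.

We evaluate \eqref{eq:ibp} at the constant function $g=1$, writing $w=u-\bar u_N$. By \eqref{eq:wmom}, the first and third terms of \eqref{eq:R} have expectation $O(\kappa_k^2/N)=o(\kappa_m\kappa_k/N)$. The integrand of the second term is
\[
\tfrac12f\big(\sin\mathcal M(\bar u_N+w)-\sin\mathcal M\bar u_N\big)
=\tfrac12\mathcal M^2w\,\mathcal Mw+O\big(|w|_k^2+|w|_m|w|_k(|\bar u_N|_k+|w|_k)\big).
\]
Since $P_N|\bar u_N|_k\lesssim\delta_N$ and $\kappa_k=o(\sqrt N)$, we get
\[
-N\,\DD Q(\bar u_N)[1]=\tfrac12P_N\big(N\,\E[\mathcal M^2w\,\mathcal Mw]\big)+o(\kappa_m\kappa_k).
\]
By \eqref{eq:coupling}, replacing $\sqrt Nw$ by $Z$ changes the right side by $O(\delta_N\kappa_m\kappa_k)$. At the design points, the derivatives of $Z$ have the same joint law as under $\Gamma_N^\circ$. By \eqref{eq:E1}, replacing $\Gamma_N^\circ$ by $\Gamma_N$ changes the covariance by $O(\alpha_N\kappa_m\kappa_k)$. With $\lambda_y=1+4\pi^2|y|^2$, the covariance under $\Gamma_N$ equals, at every point,
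\[
\sum_{y\in\mathbb Z^5}\frac{\lambda_y^3}{\lambda_y^4+N^{-1}\lambda_y^{4+\beta_0}}\sim\Lambda_N^3=\kappa_m\kappa_k .
\]
Thus $-\sqrt N\,\DD Q(\bar u_N)[1]\ge c\,\omega_N$, with $c$ independent of $\theta$.

On the other hand, $\DD Q(\hat u_N)=0$. Integrating the Hessian along the segment from $\hat u_N$ to $\bar u_N$ and using Lemma \ref{lem:hessian}, \eqref{eq:E1} and \eqref{eq:meanmode}, we find
\[
\sqrt N\,\DD Q(\bar u_N)[1]=(1+N^{-1})\sqrt N\int(\bar u_N-\hat u_N)\dd x+O(\delta_N\omega_N).
\]
This proves the lower bound. The distance $\W_{1,L^2}$ dominates the distance between the means. So centring at the MAP fails if $\beta_0\le3$. It holds if $\beta_0>3$, by Theorem \ref{thm:laplace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Parametrise by $f=\Lo[u]\in H^\beta$, and note that $\int f=\int u$. Let $\Theta$ be the set of pairs $(f,p)$, where $p$ is a density with values in $[1/2,3/2]$. It is complete in the metric of $H^\beta\times L^1$. For $M\in\mathbb N$ put
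\[
\Theta_M=\Big\{(f,p)\in\Theta:\PP_{f,p}\big(\sqrt N\,|T_N-\textstyle\int f|>M\big)\le\frac14\text{ for all }N\Big\}.
\]
For fixed $N$, the law $\PP_{f,p}$ is continuous in total variation. The displayed probability is therefore lower semicontinuous, and $\Theta_M$ is closed.

Suppose the claim is false. Then the sets $\Theta_M$ cover $\Theta$, and by Baire's theorem one of them contains a ball. We may choose its centre $(f_0,p_0)$ so that $p_0$ takes values in $(1/2,3/2)$ and is constant on the dyadic cubes of some generation.

Fix a nonzero $\chi\in C_c^\infty((0,1)^d)$ with $|\chi|\le1$ and $\int\chi=0$. For a large constant $R$, divide the torus into $n\sim R^3N$ equal dyadic cubes. Let $\chi_j$ be the copy of $\chi$ dilated and translated to the $j$th cube. For signs $s_j=\pm1$, a small constant $c\in(0,1)$ and $a=R/\sqrt N$, put
\[
p_s=p_0\Big(1+c\sum_js_j\chi_j\Big),\qquad f_s=f_0+a\sum_j(s_j\chi_j-c\chi_j^2).
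\]
Interpolation between integer orders gives $\|f_s-f_0\|_{H^\beta}\lesssim an^{\beta/d}$, which tends to zero because $\beta<d/2$. So for small $c$ and large $N$, all pairs $(f_0,p_s)$ and $(f_s,p_s)$ lie in $\Theta_M$. Let $\mathbb Q_0$ and $\mathbb Q_1$ be the averages of $\PP_{f_0,p_s}$ and $\PP_{f_s,p_s}$ over uniform signs. We have $\sqrt N\int(f_0-f_s)=Rc\int\chi^2$, which exceeds $2M$ for large $R$. Then the definition of $\Theta_M$ forces $\TV(\mathbb Q_0,\mathbb Q_1)\ge1/2$.

The design has the same law under both mixtures. Given the design, the signs are independent, so the conditional Kullback--Leibler divergence is a sum over the cubes. If cube $j$ contains a single design point $x$, then $s_j$ has conditional mean $c\chi_j(x)$. The shift $\vartheta=(f_s-f_0)(x)$ is then centred and bounded by $2a$. This cube contributes at most the chi-square divergence $\E e^{\vartheta\vartheta'}-1\lesssim a^4$, where $\vartheta'$ is an independent copy. By convexity, any other cube contributes at most $2a^2$ per design point. The expected number of points that share a cube is $\lesssim N^2/n$. Hence
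\[
\KL(\mathbb Q_1\|\mathbb Q_0)\lesssim Na^4+a^2N^2/n\lesssim R^4/N+1/R .
\]
Taking first $R$ and then $N$ large contradicts Pinsker's inequality.
\end{proof}

\section{Further technical results}

The first lemma is a variant of the chaining argument of \cite{RV}.

\begin{lem}\label{lem:chaining}
Let $H$ be a separable Hilbert space with unit ball $B_H$. Let $\Phi_x\colon H\to\R^n$, $x\in\X$, be linear maps of norm at most $\kappa$, with $n$ fixed. Let $(f_h)_{h\in B_H}$ be measurable functions with
\[
f_0=0,\qquad\|f_h\|_{L^2_p}\lesssim1,\qquad|f_h(x)-f_g(x)|\le|\Phi_x(h-g)| .
\]
If $a=\kappa N^{-1/2}\log^{3/2}N\le1$, then
\[
\E\sup_h|\langle\eps,f_h\rangle_N|+\E\sup_h\big|\|f_h\|_N^2-\|f_h\|_{L^2_p}^2\big|\lesssim a .
\]
\end{lem}

\begin{proof}
Condition on the design and put $\|h\|_X=\max_i|\Phi_{X_i}h|$. This seminorm depends only on a finite-dimensional projection of $h$. A standard Gaussian vector $\xi$ in that subspace satisfies $\E\|\xi\|_X\lesssim\kappa\sqrt{\log N}$. The dual Sudakov inequality \cite[Section 3.3]{LT} states that $B_H$ is covered by $\exp(C(\E\|\xi\|_X)^2/t^2)$ balls of $\|\cdot\|_X$-radius $t$.

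Let $(\varphi_h)$ satisfy $\varphi_0=0$ and $\|\varphi_h-\varphi_g\|_N\le L\|h-g\|_X$. Dudley's chaining, stopped at scale $\kappa/N$, gives
\[
\E_\eps\sup_h|\langle\eps,\varphi_h\rangle_N|\lesssim\frac{L\kappa}N+\frac L{\sqrt N}\int_{\kappa/N}^\kappa\frac{\kappa\sqrt{\log N}}t\dd t\lesssim La .
\]
The choice $\varphi_h=f_h$ bounds the first expectation in the lemma. Call the second one $y$; it is finite because $|f_h|\le\kappa$. Symmetrise with Gaussian multipliers and take $\varphi_h=f_h^2$, $L=2\sup_h\|f_h\|_N$. This gives $y\lesssim a\,\E\sup_h\|f_h\|_N\lesssim a\sqrt{1+y}$, and hence $y\lesssim a$.
\end{proof}

\begin{lem}\label{lem:holder}
Let a separable Hilbert space $H$ embed continuously in $H^t(\X)$, and let $0\le\gamma<t-d/2$. For any orthonormal basis $(h_j)$ of $H$, the series $\sum_j\xi_jh_j$ converges almost surely in $C^\gamma(\overline\X)$ and in $H^\gamma(\X)$.
\end{lem}

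\begin{proof}
Choose non-integers $\gamma_1,\gamma_2$ with the same integer part $n$ and $\gamma<\gamma_1<\gamma_2<t-d/2$. Choose $r\ge2$ with $\gamma_1-d/r>\gamma$. The embedding $H\subset C^{\gamma_2}$ gives
\[
\sum_j|h_j|_n^2(x)\lesssim1,\qquad\sum_j|\partial^ah_j(x)-\partial^ah_j(y)|^2\lesssim|x-y|^{2(\gamma_2-n)}\quad(|a|=n).
\]
The function $|x-y|^{r(\gamma_2-\gamma_1)-d}$ is integrable on $\X^2$. By the formula for Gaussian moments and dominated convergence, the series converges in $r$th mean in $W^{\gamma_1,r}(\X)$. This space embeds in $C^\gamma$ and in $H^\gamma$. Almost sure convergence follows from the It\^o--Nisio theorem.
\end{proof}

We use the following consequence of Anderson's inequality \cite[Section 3.3]{Bog}. Let $\nu_1,\nu_2$ be centred Gaussian measures on a separable Banach space $\B$, with $\int\psi^2\dd\nu_1\le\int\psi^2\dd\nu_2$ for all $\psi\in\B^*$. Then, for every closed convex symmetric set $K$ and every $q\ge1$,
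\begin{equation}\label{eq:anderson}
\nu_1(K)\ge\nu_2(K),\qquad\int\|x\|_\B^q\dd\nu_1\le\int\|x\|_\B^q\dd\nu_2<\infty .
\end{equation}

\begin{lem}\label{lem:gauss}
Let $\B$ be admissible, and let $\nu_N$ be centred Gaussian measures on $\B$. Suppose there is $C$ such that, for all $\psi\in\B^*$,
\[
\int\psi^2\dd\nu_N\le C\int\psi^2\dd\Nu\qquad\text{and}\qquad\int\psi^2\dd\nu_N\to\int\psi^2\dd\Nu .
\]
Then $\W_{q,\B}(\nu_N,\Nu)\to0$ for every $1\le q<\infty$. Under Assumption \ref{ass:prior}(ii), this applies to $\nu_N=\Gamma_N$.
\end{lem}

\begin{proof}
Apply \eqref{eq:anderson} with $\nu_2$ a dilation of $\Nu$ and with $K$ compact, convex and symmetric. The sequence $\nu_N$ is then tight and has bounded moments of every order. Its characteristic functions converge, so it converges weakly to $\Nu$, and hence in $\W_{q,\B}$.

For the last claim, let $\psi_0\in\V$ represent $\psi$ for the LAN inner product. Then
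\[
\int\psi^2\dd\Gamma_N=\sup_{h\in\HN\setminus\{0\}}\frac{\langle\psi_0,h\rangle_\LAN^2}{\tn h^2}\le\|\psi_0\|_\LAN^2=\int\psi^2\dd\Nu .
\]
Taking for $h$ the approximations of $\psi_0$ given by Assumption \ref{ass:prior}(ii) shows that the left side converges to the right side.
\end{proof}

\end{document}
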